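\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X_{\geq 4}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Birkhoff normal form for water waves: a short proof]{A short proof of the Birkhoff normal form theorem\\ for periodic gravity water waves}
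\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berti, Feola and Pusateri proved that a bounded and invertible transformation conjugates the periodic gravity water waves equations in infinite depth to the integrable normal form of Dyachenko and Zakharov, up to a quartic remainder which satisfies an energy estimate. Solutions of size $\e$ therefore exist for times of order $\e^{-3}$. We give a short proof of both results.

The transformation consists of a multiplication operator, a bounded correction and one unitary flow. The proof has three ingredients: $(1)$ the structure of the nonlinear equation is read off from its linearization, by analyticity; $(2)$ each homological equation is solved exactly, at all orders at once; $(3)$ the only interaction that loses derivatives is cancelled by time reversal. No paralinearization theorem, block-diagonalization, order-by-order reduction or Egorov theorem is needed.
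\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible, irrotational fluid of infinite depth moves under unit gravity in the region $\{y<\eta(t,x)\}$, where $x\in\T:=\R/2\pi\Z$. Let $\psi$ be the trace of the velocity potential on the surface. In the formulation of Zakharov \cite{Zak} and Craig-Sulem \cite{CS93} the motion is governed by
\begin{equation}\label{WW}
\pa_t\eta=G(\eta)\psi,\qquad
\pa_t\psi=-\eta-\frac12\psi_x^2+\frac12\,\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}.
\end{equation}
Here $G(\eta)\psi:=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$, and $\Phi$ is the harmonic extension of $\psi$ with $\Phi_y\to0$ as $y\to-\infty$. We assume that $\int_\T\eta\,dx=0$. The averages of $\eta$ and $\psi$ are then constant in time. The second one plays no role, and we take it to be zero too.

Set $D:=-\ii\pa_x$, $\La:=|D|$ and $e_k:=e^{\ii kx}$. We identify $\dot H^s$ with the functions of zero average in $H^s(\T)$, normed by $\|f\|_s:=\|\La^sf\|_{L^2}$, and write $\la f,g\ra:=\int_\T f\bar g\,dx$.

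Formal computations of Dyachenko-Zakharov \cite{DZ} and Craig-Worfolk \cite{CW} show that the Birkhoff normal form of \eqref{WW} is integrable up to degree four. Berti, Feola and Pusateri \cite{BFP} turned this into a theorem about solutions. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main results}

The components of the velocity at the surface are
\begin{equation}\label{VB}
B:=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V:=\psi_x-\eta_xB .
\end{equation}
The Bony-Weyl paraproduct of $f=\sum\hat f(n)e_n$ and $g=\sum\hat g(k)e_k$ is
\[
T_fg:=\sum_{n,k}\chi\big(n,k+\tfrac n2\big)\hat f(n)\hat g(k)e_{k+n}.
\]
The cut-off $\chi(\xi',\xi)$ is real, bounded and even in each variable. It equals $1$ for $|\xi'|\le\delta_1(1+|\xi|)$ and $0$ for $|\xi'|\ge\delta_2(1+|\xi|)$, where $0<\delta_1<\delta_2\le1/2$. Thus $T_f$ preserves zero averages, only terms with $|n|\le1+|k|$ occur, and
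\begin{equation}\label{para}
\|T_fg\|_s\le C_s\|f\|_{H^1}\|g\|_s,\qquad s\ge0 .
\end{equation}
The good unknown of Alinhac \cite{AM} and the complex unknown of \cite{BFP} are
\begin{equation}\label{defu}
\omega:=\psi-T_B\eta,\qquad u:=\tfrac1{\sqrt2}\big(\La^{-1/4}\eta+\ii\La^{1/4}\omega\big).
\end{equation}
For $z=(2\pi)^{-1/2}\sum_{k\neq0}z_ke_k$ let $H_{ZD}:=\sum_k|k|^{1/2}|z_k|^2+H^{(4)}_{ZD}$, where
\begin{equation}\label{HZD}
H^{(4)}_{ZD}:=\frac1{4\pi}\sum_k|k|^3\big(|z_k|^4-2|z_k|^2|z_{-k}|^2\big)
+\frac1\pi\sum_{\substack{k_1k_2>0\\|k_2|<|k_1|}}|k_1||k_2|^2\big(|z_{k_1}|^2-|z_{-k_1}|^2\big)|z_{k_2}|^2 .
\end{equation}
This Hamiltonian depends only on the actions $|z_k|^2$, so its vector field preserves each of them.

\begin{theorem}{\bf (Birkhoff normal form)}\label{thm:BNF}
There is $N_0$ such that, for every real $N\ge N_0$, there are $\bar\e,C>0$ with the following property. To each $u\in\dot H^N$ with $\|u\|_N\le\bar\e$ one can associate an invertible real-linear operator $\fB(u)$ on $\dot H^N$, with
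\begin{equation}\label{boundB}
\|\fB(u)^{\pm1}\|_{\mathcal L(\dot H^N,\dot H^N)}\le1+C\|u\|_N .
\end{equation}
If $(\eta,\psi)\in C^0(I;H^{N+\frac14}\times H^{N+\frac14})$ solves \eqref{WW} on an interval $I$, and the function \eqref{defu} satisfies $\sup_I\|u\|_N\le\bar\e$, then $z:=\fB(u)u$ solves
\begin{equation}\label{eqz}
\pa_tz=-\ii\pa_{\bar z}H_{ZD}(z,\bar z)+\cX .
\end{equation}
The remainder is a function of $u(t)$, and
\begin{equation}\label{rem}
\|\cX\|_{N-1}\le C\|z\|_N^4,\qquad
\Big|\Re\int_\T|D|^N\cX\cdot\overline{|D|^Nz}\,dx\Big|\le C\|z\|_N^5 .
\end{equation}
\end{theorem}

As $\cX$ lies only in $\dot H^{N-1}$, the real part of the integral in \eqref{rem} is understood as the limit, in the sense of distributions in $t$, of its truncations to the frequencies $|k|\le\lambda$. We shall see that this limit is a continuous function of $t$.

Theorem \ref{thm:BNF} contains \cite[Theorem 1.1]{BFP}, where the time derivatives of $u$ are also assumed to be small.\footnote{We have corrected two misprints of the statement in the arXiv version of \cite{BFP}. The bound \eqref{boundB} concerns each of the two norms, not their sum, and the quadratic part of $H_{ZD}$ carries no factor $1/2$.} Its consequence \cite[Theorem 1.2]{BFP} is stated in the space $X^s:=H^{s+\frac12}\times H^{s+\frac12}\times H^s\times H^s$.

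\begin{theorem}{\bf (Long time existence)}\label{thm:LTE}
There is $s_0$ such that, for every $s\ge s_0$, there are $\e_0,c,C>0$ with the following property. If $\|(\eta,\psi,V,B)(0)\|_{X^s}\le\e\le\e_0$ and $\int_\T\eta(0)\,dx=0$, then \eqref{WW} has a unique solution with $(\eta,\psi,V,B)\in C^0([-c\e^{-3},c\e^{-3}];X^s)$. On this interval
\begin{equation}\label{LTE}
\|(\eta,\psi)\|_{H^s\times H^s}+\|(V,B)\|_{H^{s-1}\times H^{s-1}}\le C\e,\qquad\int_\T\eta\,dx=0 .
\end{equation}
\end{theorem}

We use three results from the literature: Theorems \ref{thm:DN} and \ref{thm:loc} below, and the formal computation recalled in Theorem \ref{thm:formal}. No statement proved in \cite{BFP} is used.

\begin{theorem}{\bf (Dirichlet-Neumann operator)}\label{thm:DN}
The map $\eta\mapsto G(\eta)$ is analytic from a neighborhood of $0$ in $H^{7/2}$ to $\mathcal L(H^{7/2},H^{5/2})$ \cite[Theorem 1.2]{BMV}. For smooth enough arguments its differential is given by the shape derivative formula \cite{La}
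\begin{equation}\label{shape}
dG(\eta)[h]\psi=-G(\eta)(Bh)-\pa_x(Vh).
\end{equation}
\end{theorem}

The local theory is needed only for Theorem \ref{thm:LTE}. We quote it in the periodic form in which it is also used in \cite{BFP}.

\begin{theorem}{\bf (Local existence \cite{ABZ,dP})}\label{thm:loc}
Let $s\ge5$. Data with $(\eta,\psi,V,B)(0)\in X^s$ generate a unique maximal solution of \eqref{WW} with $(\eta,\psi,V,B)\in C^0([0,T_*);X^s)$. If $T_*<\infty$, its $X^5$ norm is unbounded on $[0,T_*)$.
\end{theorem}

\subsection{Literature}

\emph{Normal forms.} The proof in \cite{BFP} rests on the paradifferential calculus and the paralinearization of Berti-Delort \cite{BD}. The system is first block-diagonalized, and then reduced to constant coefficients, half a derivative at a time, until the remainder is smoothing enough to absorb the small divisors. This uses an Egorov theorem, and several cancellations are verified by computing Taylor coefficients. Two further transformations normalize the smoothing remainder. Feola-Iandoli \cite{FI} develop a related scheme for general quasilinear equations on the circle.

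\smallskip
\emph{Energy methods.} Quartic energy inequalities, which give the time $\e^{-2}$, are proved for instance in \cite{AD,HIT}. Quintic inequalities, which give $\e^{-3}$, were obtained after \cite{BFP} by Wu \cite{Wu} and Deng-Ionescu-Pusateri \cite{DIP}. These two works need much less regularity and cover, respectively, steep waves and large periods. They exhibit the four-wave cancellation by explicit computation, and do not construct a conjugation to $H_{ZD}$. He-Xiao-Cao \cite{HXC} reach longer times for data satisfying nonresonance conditions.

\subsection{The formal normal form and the strategy of the proof}

\subsubsection{The formal normal form}
Write \eqref{WW} as an equation for $w:=\frac1{\sqrt2}(\La^{-1/4}\eta+\ii\La^{1/4}\psi)$ and expand it in powers of the Fourier coefficients of $w$ and $\bar w$.

\begin{theorem}{\bf (Formal integrability \cite{DZ,CW,CS16})}\label{thm:formal}
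There is a formal change of variables $w=\zeta+O(\zeta^2)$, commuting with translations, which transforms \eqref{WW} into $\pa_t\zeta=-\ii\pa_{\bar\zeta}H_{ZD}(\zeta,\bar\zeta)$ up to terms of degree at least four.
\end{theorem}

This identity between Taylor coefficients is also the starting point of \cite{BFP}. The formal change of variables loses derivatives and gives no control of the remainder.

\subsubsection{Strategy}
Our transformation is
\begin{equation}\label{defB}
\fB(u)=\La^{-N}\,e^{Q(u)}\,\big(1+S(u)\big)\,M(u)\,\La^N .
\end{equation}
Here $M$ multiplies the real part by the square root of the Taylor sign coefficient, $S$ is bounded, and $Q$ is skew-adjoint of order one. Both $S$ and $Q$ are polynomials of degree two in $(u,\bar u)$.

\smallskip
\emph{Step 1: A linear equation in $L^2$.} In each monomial of the vector field we regard a factor of highest frequency as the unknown. At high frequency the resulting linear operator is the differential of the vector field, which is known explicitly. This shows that $v=M\La^Nu$ solves $\pa_tv=(K+R)v$, with $K$ skew-adjoint and $R$ bounded.

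\smallskip
\emph{Step 2: The homological equation.} We divide by the exact phase. Small divisors cost a power of the frequencies of the coefficients, which is harmless. The one exception is the monomial $\hat u(n)\overline{\hat u(-n)}$, for which they cost half a derivative of the unknown. This monomial is even under $\psi\mapsto-\psi$, while the leading coefficients of the equation are odd. So it appears only half an order lower.

\smallskip
\emph{Step 3: Two conjugations.} The factor $1+S$ normalizes $R$, and then $e^Q$ normalizes $K$. Since $e^Q$ is unitary and is applied last, the energy can be computed before applying it. For this reason the operators conjugated by the flow only have to be bounded in norm, and their symbols are never needed.

\smallskip
\emph{Step 4: Identification.} The resonant cubic terms do not depend on the coordinates, so they are those of $H_{ZD}$.

\smallskip
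Several ideas come from earlier work. From \cite{BFP} we take the use of non-symplectic transformations of the form $\fB(u)u$ and the whole of Step 4. It is also observed there that $\hat u(n)\overline{\hat u(-n)}$ must be absent from the transport term, and that symmetries explain its absence. The principle behind Step 1 goes back to Bony \cite{Bo}, see also \cite{AM}, and the linearized system is that of Lannes \cite{La}. A similar use of one high Fourier mode, in holomorphic coordinates, appears in \cite{HXC}. Bounded normal forms which remove only the terms that affect the energy are used by Alazard-Delort \cite{AD}. Conjugation by unitary pseudodifferential flows is standard for linear equations, see \cite{BGMR,Mo}.

\section{Functional setting}\label{sec:2}

Write $u=\sum u_{(n,+)}e_n$ and $\bar u=\sum u_{(n,-)}e_n$, where $n\in\Z\setminus\{0\}$. A \emph{multi-index} $A$ is an unordered list, with repetitions allowed, of $p=\deg A\ge0$ indices $\alpha_i=(n_i,\sigma_i)$. Concatenation is denoted by $AA'$. With $\la n\ra:=1+|n|$ we set
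\[
u^A:=\prod_iu_{\alpha_i},\qquad n(A):=\sum_in_i,\qquad\Omega(A):=\sum_i\sigma_i\sqrt{|n_i|},\qquad[A]:=\prod_i\la n_i\ra .
\]
We have $\overline{u^A}=u^{\bar A}$, where $\bar A$ has entries $(-n_i,-\sigma_i)$. Note that $[A]\ge1+\sum|n_i|$ and $[A]\ge2^p$. In particular there are at most $[A]$ splittings $A=A'A''$. If $\|u\|_{\mu+1}$ is small, then
\begin{equation}\label{sum}
\sum_{\deg A\ge p}[A]^\mu|u^A|\le\sum_{q\ge p}\Big(\sum_{n,\sigma}\la n\ra^\mu|u_{(n,\sigma)}|\Big)^q\lesssim\|u\|_{\mu+1}^p .
\end{equation}

\noindent{\bf Convention.} Constants, and the meaning of ``small'', may depend on $N$. \emph{The exponents $\mu,\mu_l\geq0$ never depend on $N$.}

\begin{definition}{\bf (Functions)}
We denote by $\cF$ the set of maps $u\mapsto f(u)\in L^2(\T)$ which commute with translations and are real-analytic near the origin of $\dot H^s$ for some $s$. We call $f$ \emph{even} if $f(\bar u)=f(u)$ and \emph{odd} if $f(\bar u)=-f(u)$.
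\end{definition}

\begin{lemma}\label{lem:F}
A map $f$ belongs to $\cF$ if and only if $f=\sum_Af_Au^Ae_{n(A)}$ with $|f_A|\le C[A]^\mu$. In this case, for every $r$, it is analytic from a neighborhood of $0$ in some $\dot H^s$ to $H^r$.
\end{lemma}

\begin{proof}
A map $f\in\cF$ extends to a bounded holomorphic function of the independent variables $u_{(n,\sigma)}$ on a complex ball. For large $\mu$ this ball contains the polydisc $|u_{(n,\sigma)}|\le\la n\ra^{-\mu}$. By Cauchy's inequality the coefficient of $u^A$ has norm at most $C[A]^\mu$, and by translation invariance it is a multiple of $e_{n(A)}$. The other assertions follow from \eqref{sum}.
\end{proof}

Hence $\cF$ is stable under products, under Fourier multipliers of polynomial growth, and under composition $F\circ f$ with a function $F$ analytic near the constant $f(0)$. If $A^*$ has entries $(n_i,-\sigma_i)$, then $(\bar u)^A=u^{A^*}$. So $f$ is even, or odd, exactly when $f_{A^*}=f_A$, or $f_{A^*}=-f_A$.

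\begin{definition}{\bf (Families of operators)}
A \emph{symbol} is a collection of numbers $\ell_A(k)$, $k\in\Z$, with $|\ell_A(k)|\le C[A]^\mu\la k\ra^\mu$. A \emph{family} is an operator $L=L(u)$ of the form
\[
L=L^++L^-J,\qquad Jf:=\bar f,\qquad L^\sigma e_k=\sum_A\ell^\sigma_A(k)\,u^Ae_{k+n(A)},
\]
where $L^\pm$ are complex-linear and $\ell^\pm$ are symbols. We write $L_p$ and $L_{\ge p}$ for its parts of degree $p$ and of degree at least $p$.
\begin{itemize}
\item[(i)] $L$ belongs to $\Psi^m$ if both symbols have \emph{order $m$}. This means that, with $\Delta$ the forward difference in $k$,
\begin{equation}\label{order}
|\Delta^l\ell_A(k)|\le C_l[A]^{\mu_l}\la k\ra^{m-l}\qquad\text{for all }l\ge0 .
\end{equation}
\item[(ii)] $L$ is \emph{negligible} if both symbols vanish \emph{for large $k$}, that is, for $|k|>C[A]^\mu$. We write $L\equiv L'$ if $L-L'$ is negligible.
\item[(iii)] $L$ is \emph{skew} if $L^-=0$ and $\la Lf,g\ra=-\la f,Lg\ra$ for trigonometric polynomials $f,g$. The last condition amounts to $\ell^+_{\bar A}(k+n(A))=-\overline{\ell^+_A(k)}$.
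\end{itemize}
\end{definition}

It suffices to check \eqref{order} for large $k$, because in the remaining range every power of $\la k\ra$ is bounded by a power of $[A]$. In particular a negligible family lies in every $\Psi^m$. Multiplication by $f\in\cF$ is in $\Psi^0$, and $\La^r$, extended by zero on constants, is in $\Psi^r$.

Fix a vector field $Y\in\cF$ with values of zero average and $Y(0)=0$. It will be the water waves vector field. A dot denotes the derivative along it: $\dot f:=df[Y]$ and $\dot L:=dL[Y]$.

\begin{lemma}{\bf (Calculus)}\label{lem:calc}
\begin{itemize}
\item[(i)] Families form an algebra, in which the negligible ones are a two-sided ideal. If $L\in\Psi^m$ and $L'\in\Psi^{m'}$, then $LL'\in\Psi^{m+m'}$. If both are complex-linear, then $[L,L']\in\Psi^{m+m'-1}$.
\item[(ii)] If $f\in\cF$, then $df$ is a family. The dot preserves $\cF$, each $\Psi^m$, the negligible families and the skew families.
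\item[(iii)] Let $L=L_{\ge p}\in\Psi^m$ and $r\in\R$. There is $s$, depending only on $r,m$ and $\mu_0$, such that $u\mapsto L(u)\in\mathcal L(H^r,H^{r-m})$ is analytic near $0\in\dot H^s$, with norm $O(\|u\|_s^p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $L$ is complex-linear, then $JLJ$ has symbol $\overline{\ell_{\bar A}(-k)}$. We may therefore assume that $L$ and $L'$ are complex-linear. The symbol of $LL'$ is
\[
\sum_{A=A'A''}\ell_{A'}\big(k+n(A'')\big)\,\ell'_{A''}(k).
\]
We have $\la k+n\ra^r\le\la k\ra^r\la n\ra^{|r|}$ and $\la n(A'')\ra\le[A]$. Hence the shift by $n(A'')$ preserves the order of a symbol, and also the property of vanishing for large $k$. This gives the statements on products. Moreover $\ell(k+n)-\ell(k)$ is, up to sign, a sum of $|n|$ shifts of $\Delta\ell$. So omitting the shift produces an error of order $m+m'-1$, and what remains is symmetric in $L$ and $L'$.

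(ii) The symbols of $df$ are $\nu f_{A\alpha}$, where $\alpha=(k,\sigma)$ and $\nu\le\deg A+1$ is the multiplicity of $\alpha$ in $A\alpha$. Next, $\dot u_{(n,\sigma)}$ is a series in the monomials $u^{A''}$ with $n(A'')=n$, whose coefficients are $O([A'']^\mu)$. Therefore the symbol of $\dot L$ at $A$ is a linear combination of the at most $2[A]$ terms $\ell_{A'\alpha}(k)$ with $A=A'A''$ and $\alpha=(n(A''),\pm)$. Its coefficients are independent of $k$ and are $O([A]^{\mu+1})$, and $[A'\alpha]\le[A]$. The same argument applies to functions. Skewness is preserved by differentiation in $u$.

(iii) The coefficient of $u^A$ in $L^\pm$ is a weighted shift of norm at most $C[A]^{\mu_0+|r-m|}$. Now apply \eqref{sum}.
\end{proof}

We use (iii) for finitely many families and for $|r|\le3$. By our convention the resulting indices $s$ do not depend on $N$. We take $N_0$ so large that $N_0-1$ exceeds all of them, as well as the finitely many indices coming from Lemma \ref{lem:F}.

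\section{Complex form of the water waves equations}\label{sec:3}

In this section we rewrite \eqref{WW} as a linear equation in $L^2$. Let $\Pi$ be the projection onto the functions of zero average. In the next statement, and from Subsection \ref{sec:32} on, all families act on such functions, so that $L$ stands for $\Pi L\Pi$. This changes $L$ by a negligible family, because $1-\Pi$ is negligible. The symbols then vanish when $k=0$ or $k+n(A)=0$.

\begin{definition}
Let $m\in\{0,1\}$. A family $F\in\Psi^m$ has \emph{odd principal part} if $F^+\in b\,\pa_x^m+\Psi^{m-1/2}$ for some odd $b\in\cF$.
\end{definition}

This property passes to the homogeneous parts $F_p$, and so does skewness.

\begin{proposition}{\bf (Water waves as a linear equation)}\label{prop:lin}
There are families $M$, $K$, $R$ such that:
\begin{itemize}
\item $M$ and $M^{-1}$ belong to $\Psi^0$, and $M_0=1$;
\item $K$ is skew, $K\in-V\pa_x+\Psi^{1/2}$ with $V\in\cF$ real and odd, and $K_0=-\ii\La^{1/2}$;
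\item $R\in\Psi^0$ has odd principal part, and $R_0=0$.
\end{itemize}
Every solution as in Theorem \ref{thm:BNF} satisfies $u\in C^0(I;\dot H^N)\cap C^1(I;\dot H^{N-1})$ and $\|\pa_tu\|_{N-1}\lesssim\|u\|_N$, and $v:=M(u)\La^Nu$ solves
\begin{equation}\label{eqv}
\pa_tv=\big(K(u)+R(u)\big)v .
\end{equation}
\end{proposition}

\subsection{The vector field and its linearization}

\begin{lemma}{\bf (Complex variable)}\label{lem:Y}
As functions of $u$, the quantities $\eta,\psi,V,B$ belong to $\cF$. The system \eqref{WW} reads $\pa_tu=Y(u)$ with $Y\in\cF$ and $Y=-\ii\La^{1/2}u+O(u^2)$. The functions $V$ and $B$ are odd, and the dot exchanges even and odd functions.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:DN} and \eqref{para}, the linear operator $\psi\mapsto T_{B(\eta,\psi)}\eta$ on $\dot H^{7/2}$ is analytic in $\eta\in\dot H^{7/2}$ near $0$, and has norm $O(\|\eta\|_{7/2})$. A Neumann series shows that, for small $\eta$, the map $(\eta,\psi)\mapsto(\eta,\omega)$ has an analytic inverse on $\dot H^{7/2}\times\dot H^{7/2}$. Hence $\eta,\psi,V,B$ and the right-hand sides of \eqref{WW} belong to $\cF$. By Lemma \ref{lem:F} the latter are analytic with values in $H^{7/2}$, and the chain rule gives $\pa_tu=Y(u)$ with $Y\in\cF$. The linear part comes from $G(0)=\La$.

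Since $V,B,\omega$ are linear in $\psi$, the map $\psi\mapsto-\psi$ corresponds to $u\mapsto\bar u$, and $V,B$ are odd. The time reversibility of \eqref{WW} reads $Y(\bar u)=-\overline{Y(u)}$. If $f(\bar u)=\pm f(u)$, it follows that $\dot f(\bar u)=-df(\bar u)[\overline{Y(u)}]=\mp\dot f(u)$.
\end{proof}

The next proof uses the recursion of Craig-Sulem \cite{CS93}.

\begin{lemma}{\bf (Dirichlet-Neumann operator)}\label{lem:DN}
$G(\eta)$ is a family, and $G(\eta)\equiv\La$.
\end{lemma}

\begin{proof}
The function $e_{-k}G(\eta)e_k$ is $O(\la k\ra^{7/2})$ in $L^2$ on a complex ball independent of $k$. So the proof of Lemma \ref{lem:F} shows that $G(\eta)$ is a family. Let $g_A(k)$ be the symbol of $G(\eta)-D$. For $k\ge0$ the harmonic function $e^{\ii kx+ky}$ gives
\[
(G(\eta)-D)(e^{k\eta}e_k)=0 .
\]
The coefficient of $u^A$ in this identity expresses $g_A(k)$ as a linear combination of the numbers $g_{A'}(k+n(A''))$ with $A=A'A''$ and $\deg A'<\deg A$. By induction on the degree, $g_A(k)=0$ for $k\ge\sum_i|n_i|$. Negative $k$ are treated by complex conjugation, which commutes with $G(\eta)$ and $\La$.
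\end{proof}

Let $a:=1+\dot B+VB_x\in\cF$. This function is real and even. Below, $2\times2$ matrices act on the real and imaginary parts of a function.

\begin{lemma}{\bf (Linearized equations)}\label{lem:dY}
We have
\[
dY\equiv\begin{pmatrix}-\La^{-1/4}\pa_xV\La^{1/4}&\La^{1/2}\\[2pt]-\La^{1/4}a\La^{1/4}&-\La^{1/4}V\pa_x\La^{-1/4}\end{pmatrix},
\]
where the entries are compositions of operators.
\end{lemma}

\begin{proof}
For $f\in\cF$ write $\delta f:=df[\delta u]$. Extend the dot to functions of $(u,\delta u)$ by letting the derivative of $\delta u$ be $dY[\delta u]$. It then commutes with $\delta$. Put $h:=\delta\eta$, $\varphi:=\delta\psi$ and $g:=\varphi-Bh$. Linearizing \eqref{WW} by means of \eqref{shape}, we find
\[
\dot h=G(\eta)g-\pa_x(Vh),\qquad\dot\varphi=-h-V\varphi_x+B\dot h+BVh_x ,
\]
and therefore $\dot g=-Vg_x-ah$. On the other hand
\[
\delta\omega=g+\mathcal N\delta u,\qquad\mathcal N\delta u:=(B-T_B)h-T_{\delta B}\eta .
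\]
The family $B-T_B$ has symbol $(1-\chi(n,k+\frac n2))B_A$ with $n=n(A)$, so it is negligible. The family $f\mapsto T_f\eta$ is negligible too, because $T_{e_k}e_n=0$ for $|k|>\la n\ra$. By Lemma \ref{lem:calc}, both $\mathcal N$ and $\dot{\mathcal N}+\mathcal N\,dY$ are negligible. Using also Lemma \ref{lem:DN}, we see that up to negligible families applied to $\delta u$,
\[
\delta\dot\eta=\La\,\delta\omega-\pa_x(V\delta\eta),\qquad\delta\dot\omega=-V\pa_x\delta\omega-a\,\delta\eta .
\]
By \eqref{defu} this is the claim.
\end{proof}

\begin{remark}
In \cite{BFP} the linear and quadratic parts of $B$ may also be quantized with a cut-off on the frequency of each factor. That cut-off is $1$ when the frequency of $\eta$ in $T_B\eta$ is much larger than all the frequencies in $B$, and $0$ when one of those is much larger than that of $\eta$. The proofs of Lemmas \ref{lem:Y} and \ref{lem:dY} therefore apply to this convention as well.
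\end{remark}

\subsection{Proof of Proposition \ref{prop:lin}}\label{sec:32}

\emph{Step 1: From $dY$ to $Y$.} In each multi-index $A'$ of positive degree choose one entry $\alpha=(k,\sigma)$ with $|k|$ maximal, write $A'=A\alpha$, and set
\[
\ell^\sigma_A(k):=\Big|1+\frac{n(A)}k\Big|^N\,Y_{A\alpha}.
\]
Set $\ell^\sigma_A(k):=0$ for all the triples $(A,k,\sigma)$ not obtained in this way. The first factor is at most $(\deg A+1)^N\le C_N[A]$. So $\ell^\pm$ are symbols, with an exponent independent of $N$. By construction the associated family satisfies
\begin{equation}\label{YL}
\La^NY(u)=L(u)\La^Nu .
\end{equation}
Let $|k|>2[A]$. Then $\alpha=(k,\sigma)$ occurs once in $A\alpha$ and is the only possible choice. Hence $\ell_A^\sigma(k)$ is the symbol of $dY$ multiplied by $(1+n/k)^N$, where $n=n(A)$. In this range $|n/k|\le1/2$, so for every $r\in\R$
\[
\Big|\pa_k^l\Big[\Big(1+\frac nk\Big)^r-1-\frac{rn}k\Big]\Big|\le C_{r,l}\,[A]^2|k|^{-2-l}.
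\]
Multiplying a symbol by $(1+n/k)^r$ thus turns $V\pa_x$ into $V\pa_x+rV_x$ modulo $\Psi^{-1}$, and changes an element of $\Psi^{1/2}$ by an element of $\Psi^{-1/2}$. Only the constants depend on $r$. Conjugation by $\La^{\pm1/4}$ is this operation with $r=\pm1/4$. Lemma \ref{lem:dY} now gives
\[
L\in-V\pa_x+\begin{pmatrix}0&1\\-a&0\end{pmatrix}\La^{1/2}-V_x\begin{pmatrix}N+\frac34&0\\0&N+\frac14\end{pmatrix}+\Psi^{-1/2}.
\]
In particular $L\in\Psi^1$, and \eqref{YL} extends by continuity from trigonometric polynomials to all small $u\in\dot H^N$. A solution as in Theorem \ref{thm:BNF} has $u\in C^0(I;\dot H^N)$ by \eqref{para}. The assertions on $\pa_tu$ follow from \eqref{YL} and Lemma \ref{lem:calc}(iii).

\smallskip
\emph{Step 2: Symmetrization.} Let $\kappa:=\sqrt a\in\cF$, which is real and even, and let $M:=\operatorname{diag}(\kappa,1)$. On functions of zero average, $\Pi\kappa\Pi$ has the inverse
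\[
f\mapsto\kappa^{-1}f-\kappa^{-1}\,\frac{\int_\T\kappa^{-1}f\,dx}{\int_\T\kappa^{-1}dx}.
\]
The last term has $1-\Pi$ as a factor, so $M^{-1}$ is a family and $M^{-1}\equiv\operatorname{diag}(\kappa^{-1},1)$. We have $\pa_tv=(\dot M+ML)M^{-1}v$, and
\[
(\dot M+ML)M^{-1}\in-V\pa_x-\ii\kappa\La^{1/2}+\operatorname{diag}(b_1,b_2)+\Psi^{-1/2},
\]
where
\[
b_1:=\frac{\dot\kappa+V\kappa_x}\kappa-\Big(N+\frac34\Big)V_x,\qquad b_2:=-\Big(N+\frac14\Big)V_x .
\]
Both functions are odd, and $\operatorname{diag}(b_1,b_2)=\frac12(b_1+b_2)+\frac12(b_1-b_2)J$. The proposition follows with
\[
K:=-\tfrac12(V\pa_x+\pa_xV)-\ii\La^{1/4}\kappa\La^{1/4},\qquad R:=(\dot M+ML)M^{-1}-K .
\]
\qed

\section{Poincar\'e-Birkhoff normal form}\label{sec:4}

We now remove from \eqref{eqv} the terms of degree at most three that are not resonant. For $\deg A\in\{1,2\}$, $k\ne0$ and $k+n(A)\ne0$, define the phase
\begin{equation}\label{phase}
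\phi^\sigma_A(k):=\sqrt{|k+n(A)|}-\sigma\sqrt{|k|}-\Omega(A).
\end{equation}

\begin{definition}{\bf (Resonant part)}
Let $F$ be a homogeneous family of degree one or two. Its resonant part $F^{\rm res}$ is obtained by setting its symbols to zero wherever $\phi^\sigma_A(k)\ne0$. We call $F$ \emph{resonant} if $F=F^{\rm res}$.
\end{definition}

\begin{proposition}{\bf (Normal form at cubic degree)}\label{prop:NF}
There are a family $S=S_1+S_2\in\Psi^0$, a skew family $Q=Q_1+Q_2\in\Psi^1$, and resonant families $Z'\in\Psi^0$ and $Z''\in\Psi^1$ of degree two, with $Z''$ skew, such that the following holds. The operator \eqref{defB} satisfies \eqref{boundB}. For a solution as in Theorem \ref{thm:BNF}, the function $z=\fB(u)u$ solves
\begin{equation}\label{eqNF}
\pa_tz=-\ii\La^{1/2}z+\cZ(z)+\cX,\qquad\cZ(z):=\La^{-N}(Z'+Z'')(z)\La^Nz,
\end{equation}
with $\|\cX\|_{N-1}\lesssim\|u\|_N^4$. The same identity holds between formal series, with $\cX$ of degree at least four. Moreover $\|z\|_N^2$ is a $C^1$ function of $t$, and
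\begin{equation}\label{enNF}
\frac12\frac d{dt}\|z\|_N^2=\Re\la Z'(u)\La^Nu,\La^Nu\ra+O(\|u\|_N^5).
\end{equation}
\end{proposition}

\subsection{Wave interactions and the homological equation}

\begin{lemma}{\bf (Small divisors)}\label{lem:div}
If $\deg A=1$, then $\phi_A^\sigma(k)\ne0$. If $\deg A\le2$ and $\phi_A^\sigma(k)\ne0$, then $|\phi_A^\sigma(k)|^{-1}\le C([A]\la k\ra)^8$.
\end{lemma}

\begin{proof}
One of the positive integers $|k|,|n|,|k+n|$ is the sum of the other two, and $|\sqrt p-\sqrt q|<\sqrt{p+q}<\sqrt p+\sqrt q$ for $p,q>0$. This proves the first claim. The second is Liouville's argument. The phase is an algebraic integer with at most $16$ conjugates, each of modulus at most $4([A]\la k\ra)^{1/2}$. If it is not zero, their product is a nonzero integer.
\end{proof}

If $S$ is homogeneous of degree $p\in\{1,2\}$, let $\cH S$ be the part of degree $p$ of $\dot S+[S,K]$. The other parts have higher degree. Along the linear flow $u^A$ has derivative $-\ii\Omega(A)u^A$, and $J$ anticommutes with $K_0=-\ii\La^{1/2}$. Therefore $\cH$ multiplies the symbol of $S^\sigma$ by $\ii\phi^\sigma_A(k)$.

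\begin{lemma}{\bf (Homological equation)}\label{lem:hom}
Let $m\in\{0,1\}$, and let $F\in\Psi^m$ be homogeneous of degree $p\in\{1,2\}$ with odd principal part. Then $F^{\rm res}\in\Psi^m$, and there is a family $S$, homogeneous of degree $p$, such that
\[
\cH S+F=F^{\rm res},\qquad S\in\Psi^m,\qquad S^-\in\Psi^{m-1/2}.
\]
If $F$ is skew, so is $S$. If $p=1$, then $F^{\rm res}=0$ and $S\in\beta\pa_x^m+\Psi^{m-1/2}$ with $\beta\in\cF$ even.
\end{lemma}

\begin{proof}
Let $\mathsf f^\pm$ be the symbols of $F$, so that $\mathsf f^+_A(k)-b_A(\ii k)^m$ has order $m-1/2$ with $b$ odd. Define the symbols of $S$ by $\mathsf s^\sigma:=\ii\mathsf f^\sigma/\phi^\sigma$ where $\phi^\sigma\ne0$, and by zero elsewhere. They solve the equation, and they are symbols by Lemma \ref{lem:div}. Skewness is preserved because $\phi^+_{\bar A}(k+n(A))=-\phi_A^+(k)$.

To find the orders we may assume that $|k|\ge4[A]^4$, and regard $k$ as a real variable in the phase. Write $n=n(A)$ and $\Omega=\Omega(A)$. Since $|n|,|\Omega|\le[A]$, we have $\phi^-\ge|k|^{1/2}$. Thus $1/\phi^-$ has order $-1/2$, and $\mathsf s^-$ has order $m-1/2$. Next,
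\[
\phi^+=d-\Omega,\qquad d:=\sqrt{|k+n|}-\sqrt{|k|}=\frac{n\operatorname{sign}k}{\sqrt{|k+n|}+\sqrt{|k|}},
\]
where $d$ has order $-1/2$ and $|d|\le1/(2[A])$. There are three cases.

\emph{Case a) $\Omega\ne0$.} Then $|\Omega|\ge1/[A]$, because $\big|\sqrt{|n_1|}-\sqrt{|n_2|}\big|\ge\big(\sqrt{|n_1|}+\sqrt{|n_2|}\big)^{-1}$ when $|n_1|\ne|n_2|$. So $|\phi^+|\ge1/(2[A])$, and
\[
\frac1{\phi^+}+\frac1\Omega=\frac d{\Omega\,\phi^+}
\]
has order $-1/2$. Hence $\mathsf s_A^+(k)-\beta_A(\ii k)^m$ has order $m-1/2$, where $\beta_A:=-\ii b_A/\Omega(A)$.

\emph{Case b) $\Omega=0$ and $n=0$.} Then $\phi^+$ vanishes identically. So $\mathsf s_A^+=0$, and the whole of $\mathsf f_A^+$ goes into $F^{\rm res}$.

\emph{Case c) $\Omega=0$ and $n\ne0$.} Then $A$ consists of $(n/2,+)$ and $(n/2,-)$, so $A=A^*$. Since $b$ is odd, $b_A=0$, and $\mathsf f_A^+$ has order $m-1/2$. As $1/\phi^+=1/d$ has order $1/2$, the symbol $\mathsf s_A^+$ has order $m$.

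This proves that $S\in\Psi^m$. For large $k$ only Case b) contributes to $F^{\rm res}$, so $F^{\rm res}\in\Psi^m$. If $p=1$, then $F^{\rm res}=0$ by Lemma \ref{lem:div}, and only Case a) occurs. The function $\beta$ is even, because both $b_A$ and $\Omega(A)$ change sign under $A\mapsto A^*$.
\end{proof}

\subsection{Poincar\'e-Birkhoff reductions}

\begin{lemma}{\bf (The bounded terms)}\label{lem:S}
There is $S=S_1+S_2\in\Psi^0$ such that $y:=(1+S)v$ solves
\begin{equation}\label{eqy}
\pa_ty=Ky+Ev,\qquad E=Z'+E_{\ge3}\in\Psi^0,
\end{equation}
where $Z'$ is resonant of degree two.
\end{lemma}

\begin{proof}
For any $S\in\Psi^0$, equation \eqref{eqv} gives $\pa_ty=Ky+E[S]v$ with
\[
E[S]:=\dot S+[S,K]+R+SR .
\]
Since $K$ is complex-linear,
\[
[S,K]=[S^+,K]+\big([S^-,K]+S^-(JKJ-K)\big)J ,
\]
and $JKJ-K\in\Psi^{1/2}$ because $V$ is real. Hence $E[S]\in\Psi^0$ whenever $S\in\Psi^0$ and $S^-\in\Psi^{-1/2}$.

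Apply Lemma \ref{lem:hom} with $m=0$ and $F=R_1$. This gives $S_1\in\beta+\Psi^{-1/2}$, with $\beta$ even, such that $E[S_1]_1=0$. If $R^+\in b+\Psi^{-1/2}$ with $b$ odd, then
\[
E[S_1]^+\in\big(\dot\beta+V\beta_x+b+\beta b\big)+\Psi^{-1/2},
\]
and each of the four functions is odd. So Lemma \ref{lem:hom} applies to $F=E[S_1]_2$ and gives $S_2$. Adding $S_2$ to $S_1$ does not change the terms of $E$ of degree less than two, and it turns the term of degree two into $F+\cH S_2=F^{\rm res}=:Z'$.
\end{proof}

For a skew family $Q\in\Psi^1$ with $Q_0=0$, set
\begin{equation}\label{defP}
P:=\dot Q+[Q,K],\qquad\widetilde K[Q]:=K+P+\tfrac12[Q,P].
\end{equation}
By Lemma \ref{lem:calc} these are skew families in $\Psi^1$, and $P_0=0$. Lemma \ref{lem:flow} shows that $e^Q$ conjugates $\pa_t-K$ to $\pa_t-\widetilde K[Q]$, up to an operator of size $O(u^3)$.

\begin{lemma}{\bf (The skew terms)}\label{lem:Q}
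There is a skew family $Q=Q_1+Q_2\in\Psi^1$ such that
\[
\widetilde K[Q]=-\ii\La^{1/2}+Z''+\widetilde K_{\ge3},
\]
where $Z''\in\Psi^1$ is skew and resonant of degree two.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:hom} with $m=1$ and $F=K_1$. This gives a skew $Q_1\in\gamma\pa_x+\Psi^{1/2}$, with $\gamma$ even, such that $\widetilde K[Q_1]_1=0$. If $F$ is complex-linear and $F\in b\pa_x+\Psi^{1/2}$ with $b$ odd, then
\[
[Q_1,F]\in(\gamma b_x-b\gamma_x)\pa_x+\Psi^{1/2}
\]
again has odd principal part. So does $\dot Q_1\in\dot\gamma\pa_x+\Psi^{1/2}$. By \eqref{defP}, $\widetilde K[Q_1]$ has odd principal part. Lemma \ref{lem:hom} with $F=\widetilde K[Q_1]_2$ now gives a skew $Q_2$. Adding $Q_2$ to $Q_1$ does not change the terms of $\widetilde K$ of degree less than two, and it turns the term of degree two into $F+\cH Q_2=F^{\rm res}=:Z''$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:NF}}]
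Take $S$ and $Q$ from Lemmas \ref{lem:S} and \ref{lem:Q}, and write $\e:=\|u\|_N$. On $\dot H^0$ the operators $M^{\pm1}-1$ and $S$ have norm $O(\e)$, and $e^Q$ is unitary by Lemma \ref{lem:flow}. This proves \eqref{boundB}. Since $\La^Nz=e^Qy$, we also get from \eqref{flow1}
\begin{equation}\label{close}
\|v-\La^Nu\|_0+\|y-\La^Nu\|_0+\|z-u\|_{N-1}\lesssim\e^2 .
\end{equation}
By \eqref{eqy} and \eqref{flow2},
\[
\La^N\pa_tz=\big(\widetilde K[Q]+\mathcal R\big)\La^Nz+e^QEv .
\]
With $Z:=Z'+Z''$, this is \eqref{eqNF} with
\begin{equation}\label{X4}
\begin{aligned}
\La^N\cX={}&(\widetilde K_{\ge3}+\mathcal R)\La^Nz+E_{\ge3}v+(e^Q-1)Ev\\
&+Z'(u)(v-\La^Nz)+\big(Z(u)-Z(z)\big)\La^Nz .
\end{aligned}
\end{equation}
Each of the five terms is $O(\e^4)$ in $\dot H^{-1}$. For the first two this follows from Lemmas \ref{lem:calc}(iii) and \ref{lem:flow}. For the third we use \eqref{flow1} and $\|Ev\|_0\lesssim\e^3$. For the fourth we use \eqref{close} and the bound $O(\e^2)$ for $Z'(u)$ on $\dot H^{-1}$. For the fifth we use \eqref{close} and the fact that $Z$ is a bounded quadratic map from $\dot H^{N-1}$ to $\mathcal L(\dot H^0,\dot H^{-1})$.

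All these identities remain valid between formal series, with $e^{\theta Q}=\sum_j\theta^jQ^j/j!$. Each term of \eqref{X4} then has degree at least four.

Finally $\|z\|_N=\|y\|_0$, and Lemma \ref{lem:Fr} applied to \eqref{eqy} gives $\frac12\frac d{dt}\|y\|_0^2=\Re\la Ev,y\ra$. On $\dot H^0$ we have $Z'=O(\e^2)$ and $E_{\ge3}=O(\e^3)$. So \eqref{enNF} follows from \eqref{close}.
\end{proof}

\section{Long time existence}

\subsection{Normal form identification}

The following uniqueness argument is that of \cite{BFP}, written for formal series.

\begin{proposition}{\bf (Identification)}\label{prop:id}
We have $\cZ(z)=-\ii\pa_{\bar z}H^{(4)}_{ZD}(z,\bar z)$.
\end{proposition}

\begin{proof}
Consider formal series $\sum_{n(A)\ne0}f_A\zeta^Ae_{n(A)}$ with arbitrary coefficients. They can be composed, because each coefficient of a composition is a finite sum. Those tangent to the identity form a group.

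Set $\phi(A):=\sqrt{|n(A)|}-\Omega(A)$, so that $\phi(A\alpha)=\phi_A^\sigma(k)$ for $\alpha=(k,\sigma)$. The field $\cZ$ contains only monomials with $\phi(A)=0$, since $Z'$ and $Z''$ are resonant. The same is true of $X:=-\ii\pa_{\bar\zeta}H^{(4)}_{ZD}$, since $H^{(4)}_{ZD}$ depends only on the actions.

Compose the change of variables $\zeta\mapsto w$ of Theorem \ref{thm:formal} with the formal series of $w\mapsto u\mapsto z$. We obtain $z=\zeta+\sum_{\deg A\ge2}\Theta_A\zeta^Ae_{n(A)}$, which transforms
\[
\pa_t\zeta=-\ii\La^{1/2}\zeta+X(\zeta)+O(\zeta^4)\qquad\text{into}\qquad\pa_tz=-\ii\La^{1/2}z+\cZ(z)+O(z^4).
\]
In degree two this says that $\phi(A)\Theta_A=0$, so $\Theta_A=0$ by Lemma \ref{lem:div}. In degree three it then says that
\[
\ii\phi(A)\Theta_A=\cZ_A-X_A .
\]
The left side vanishes if $\phi(A)=0$, and the right side vanishes if $\phi(A)\ne0$. Hence $\cZ_A=X_A$ for all $A$. The two fields agree on trigonometric polynomials, and by continuity on $\dot H^N$.
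\end{proof}

\subsection{Energy estimate and proof of Theorem \ref{thm:BNF}}

Propositions \ref{prop:NF} and \ref{prop:id} give \eqref{boundB}, \eqref{eqz} and the first bound in \eqref{rem}, because $\|u\|_N$ and $\|z\|_N$ are comparable.

By Proposition \ref{prop:id}, each Fourier coefficient of $\cZ(u)$ is a purely imaginary multiple of the corresponding coefficient of $u$. Since $Z''$ is skew, every trigonometric polynomial $u$ satisfies
\[
\Re\la Z'(u)\La^Nu,\La^Nu\ra=\Re\la\La^N\cZ(u),\La^Nu\ra=0 .
\]
The left side is continuous on $\dot H^N$, because $Z'\in\Psi^0$. So it vanishes identically, and \eqref{enNF} becomes
\begin{equation}\label{energy}
\Big|\frac d{dt}\|z\|_N^2\Big|\lesssim\|z\|_N^5 .
\end{equation}
Let $\Pi_\lambda$ be the projection onto the frequencies $0<|k|\le\lambda$. As the vector field of $H_{ZD}$ preserves the actions, \eqref{eqz} gives
\[
\Re\la\Pi_\lambda\La^N\cX,\Pi_\lambda\La^Nz\ra=\frac12\frac d{dt}\|\Pi_\lambda z\|_N^2 .
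\]
As $\lambda\to\infty$ the right side converges, as a distribution in $t$, to the continuous function $\frac12\frac d{dt}\|z\|_N^2$. Thus \eqref{energy} is the second bound in \eqref{rem}. \qed

\subsection{Proof of Theorem \ref{thm:LTE}}

Let $s\ge s_0:=\max(N_0,6)$ and $N:=s+\frac14$. By reversibility it is enough to consider $t\ge0$. Let $[0,T_*)$ be the maximal interval of Theorem \ref{thm:loc}. By \eqref{para}, $\|u(0)\|_N\le C_1\e$, and $u$ is continuous in $\dot H^N$ as long as it stays small.

Suppose that $\|u\|_N\le8C_1\e$ on $[0,T]$, where $T<T_*$ and $T\le c\e^{-3}$. If $\e_0$ is small, Theorem \ref{thm:BNF} applies, and $\|z\|_N$ and $\|u\|_N$ differ at most by a factor $2$. By \eqref{energy},
\[
\|z(t)\|_N^2\le4C_1^2\e^2+CT\e^5\le9C_1^2\e^2\qquad\text{on }[0,T],
\]
provided $c$ is small. Hence $\|u\|_N\le6C_1\e$ on $[0,T]$. By continuity this bound holds for all $t<T_*$ with $t\le c\e^{-3}$.

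For such $t$ we have $\|\eta\|_s+\|\omega\|_{s+1/2}\lesssim\e$, and $\|B\|_{H^1}\lesssim\e$ because $B\in\cF$. So $\psi=\omega+T_B\eta$ is $O(\e)$ in $H^s$. By Proposition \ref{prop:lin}, $G(\eta)\psi=\pa_t\eta=\sqrt2\La^{1/4}\Re\pa_tu$ is $O(\e)$ in $H^{s-1}$. Since $H^{s-1}$ is an algebra, \eqref{VB} gives the same bound for $V$ and $B$. This proves \eqref{LTE}. In particular the $X^5$ norm stays bounded, and $T_*>c\e^{-3}$ by Theorem \ref{thm:loc}. \qed

\appendix
\section{Flows and conjugations}

We prove two standard facts about skew operators of order one. Here $u$ is a solution as in Theorem \ref{thm:BNF}, and $K$ is the family of Proposition \ref{prop:lin}. The statements which do not involve time hold for every small $u\in\dot H^N$.

\begin{lemma}{\bf (Unitary flow)}\label{lem:flow}
Let $Q\in\Psi^1$ be skew, with $Q_0=0$. Then $Q(u)$ generates a unitary group $e^{\theta Q}$ on $\dot H^0$. It is bounded on $\dot H^r$ uniformly for $|r|\le2$ and $|\theta|\le1$, and
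\begin{equation}\label{flow1}
\|(e^Q-1)f\|_{-1}\lesssim\|u\|_N\|f\|_0 .
\end{equation}
If $y\in C^0(I;\dot H^0)\cap C^1(I;\dot H^{-1})$, then $e^Qy$ belongs to the same space and, with the notation \eqref{defP},
\begin{equation}\label{flow2}
\pa_t(e^Qy)=\big(\widetilde K[Q]+\mathcal R\big)e^Qy+e^Q(\pa_ty-Ky),
\end{equation}
where
\[
\mathcal R:=\frac12\int_0^1(1-\theta)^2e^{\theta Q}[Q,[Q,P]]e^{-\theta Q}\,d\theta,\qquad\|\mathcal Rf\|_{-1}\lesssim\|u\|_N^3\|f\|_0 .
\]
\end{lemma}

\begin{proof}
The finite rank operators $Q_\lambda:=\Pi_\lambda Q\Pi_\lambda$ are skew-adjoint on $\dot H^0$. Since $\La^rQ\La^{-r}-Q\in\Psi^0$, Gronwall's lemma bounds $e^{\theta Q_\lambda}$ on $\dot H^r$ for $|r|\le3$, uniformly in $\lambda$ and locally uniformly in $\theta$. Moreover $Q_\lambda\to Q$ in $\mathcal L(\dot H^3,\dot H^0)$. Duhamel's formula
\begin{equation}\label{duh}
e^{\theta Q'}-e^{\theta Q''}=\int_0^\theta e^{\tau Q'}(Q'-Q'')e^{(\theta-\tau)Q''}d\tau
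\end{equation}
shows that $e^{\theta Q_\lambda}$ converges in the same norm. By interpolation and density it converges strongly on $\dot H^r$ for $|r|\le2$, and the limit is the required group. Integrating $\pa_\theta e^{\theta Q}=Qe^{\theta Q}$ gives \eqref{flow1}.

Formula \eqref{duh} passes to the limit with $Q'=Q(u(t'))$ and $Q''=Q(u(t))$. It shows that $e^{\theta Q}$ is strongly continuous in $t$ and that, strongly from $\dot H^0$ to $\dot H^{-1}$,
\[
\pa_te^Q=\int_0^1e^{\theta Q}\dot Qe^{-\theta Q}\,d\theta\;e^Q .
\]
For a complex-linear $F\in\Psi^1$ we have $[Q,F]\in\Psi^1$ and $\pa_\theta(e^{\theta Q}Fe^{-\theta Q})=e^{\theta Q}[Q,F]e^{-\theta Q}$, strongly from $\dot H^0$ to $\dot H^{-2}$. Taking $F=K$ we obtain
\[
(\pa_te^Q)e^{-Q}+e^QKe^{-Q}=K+\int_0^1e^{\theta Q}Pe^{-\theta Q}\,d\theta .
\]
By Taylor's formula the last integral equals $P+\frac12[Q,P]+\mathcal R$, which proves \eqref{flow2}. The bound on $\mathcal R$ holds because $[Q,[Q,P]]\in\Psi^1$ has degree at least three.
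\end{proof}

\begin{lemma}{\bf (Energy identity)}\label{lem:Fr}
If $y,g\in C^0(I;\dot H^0)$ and $\pa_ty=Ky+g$, then $\|y\|_0^2$ is $C^1$, with derivative $2\Re\la g,y\ra$.
\end{lemma}

\begin{proof}
We use Friedrichs' argument. The multipliers $\Gamma_\lambda:=(1+\La^2/\lambda^2)^{-1}$, $\lambda\ge1$, satisfy \eqref{order} with $m=0$ uniformly in $\lambda$. By Lemma \ref{lem:calc} the commutators $[\Gamma_\lambda,K]$ are uniformly bounded on $\dot H^0$. They tend to zero on each element of $\dot H^1$, hence strongly. Since $K$ is skew,
\[
\frac d{dt}\|\Gamma_\lambda y\|_0^2=2\Re\big\la[\Gamma_\lambda,K]y+\Gamma_\lambda g,\Gamma_\lambda y\big\ra .
\]
Integrate in time and let $\lambda\to\infty$, using dominated convergence.
\end{proof}

\end{document}
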